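\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\K}{\mathrm{K}}

\begin{document}
\title[QK theory via the dual quotient bundle]{Quantum K theory of
Grassmannians, the dual quotient bundle, and a short proof of two
presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

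\begin{abstract}
We give a short proof of the Whitney and Coulomb branch presentations of the
equivariant quantum K ring of $\Gr(k;n)$, due to Gu, Mihalcea, Sharpe and Zou.
In every positive degree, the three point invariant of $\lambda_y(\cS)$,
$\lambda_u(\cQ^*)$ and a class $c$ is the Euler characteristic of $c$. The
Whitney relations follow by cancelling $\det\cQ^*$, and a degree filtration
shows that there are no further relations. A closed formula for the
characteristic polynomial of the Coulomb branch equations then identifies the
two presentations by an explicit substitution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Gu, Mihalcea, Sharpe and Zou \cite{GMSZ} proved two presentations of the torus
equivariant quantum K ring of the Grassmannian, following their predictions
from gauge theory in \cite{GMSZ0}. The purpose of this paper is to give a
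short proof of both.

Fix $0<k<n$, put $m=n-k$, and let $0\to\cS\to\C^n\to\cQ\to0$ be the
tautological sequence on $X=\Gr(k;n)$. The diagonal torus $T$ acts on $\C^n$
with characters $T_1,\dots,T_n$. The ring $(\QK_T(X),\star)$ of Givental and
Lee is an algebra over
\[ R=\K_T(pt)[[q]]=\Z[T_1^{\pm1},\dots,T_n^{\pm1}][[q]]. \]
A dot will denote the ordinary product in $\K_T(X)$, and
$\lambda_y(E)=\sum_i y^i\wedge^iE$. Classically
$\lambda_y(\cS)\cdot\lambda_y(\cQ)=\lambda_y(\C^n)$. The quantum version, which
parallels Witten's relation in quantum cohomology \cite{Witten}, reads as
follows.

\begin{thm}[{\cite[Thm.~1.1]{GMSZ}}]\label{thm:whitney}
In $\QK_T(X)[y]$ one has
\[ \lambda_y(\cS)\star\lambda_y(\cQ)=\lambda_y(\C^n)
-\frac{q}{1-q}\,y^{m}\,(\lambda_y(\cS)-1)\star\det\cQ . \]
\end{thm}

The presentations use an alphabet $z$ of $k$ letters, alphabets $\tilde z$ and
$\hat z$ of $m$ letters, and $\zeta=(1-T_1,\dots,1-T_n)$. For an alphabet $x$,
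write $e_i(x)$ for its elementary symmetric polynomials, and set
\[ c^x_{\ge j}=e_j(x)-e_{j+1}(x)+e_{j+2}(x)-\cdots,\qquad
c^x=c^x_{\ge0}=\prod\nolimits_i(1-x_i). \]
Both $e_i(x)$ and binomial coefficients are zero outside their usual ranges.
For $1\le\ell\le n$ define
\begin{align}
\hat g_\ell&=e_\ell(\zeta)+\sum_{s=1}^{k-1}
\Bigl(e_{\ell-s}(\zeta)\,c^z_{\ge s+1}-e_{\ell-m-s}(z)\,c^\zeta_{\ge m+s+1}\Bigr)
+(-1)^mq\binom{k-1}{n-\ell}c^\zeta,\label{E:ghat}\\
\tilde g_\ell&=e_\ell(\zeta)+(-1)^m\frac{q}{1-q}\,c^{\tilde z}
\Bigl(\binom{k}{\ell-m}-e_{\ell-m}(z)\Bigr).\label{E:gtilde}
\end{align}
These are the polynomials of \cite[\S10]{GMSZ}, with the matrix product in the
definition of $\hat g_\ell$ written out. The $\hat g_\ell$ arise by
symmetrizing the Coulomb branch equations; see Remark~\ref{rmk:bethe}.

\begin{thm}[{\cite[Thm.~1.2]{GMSZ}}]\label{thm:main}
The $R$-algebra $\QK_T(X)$ is isomorphic to each of the following.

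\textup{(a)} The Coulomb branch ring
\[ \widehat{\QK}=\frac{R[e_1(z),\dots,e_k(z),e_1(\hat z),\dots,e_m(\hat z)]}
{\bigl\langle\sum_{i+j=\ell}e_i(z)e_j(\hat z)-\hat g_\ell
\bigr\rangle_{1\le\ell\le n}}. \]

\textup{(b)} The Whitney ring
\[ \widetilde{\QK}=\frac{R[e_1(z),\dots,e_k(z),e_1(\tilde z),\dots,e_m(\tilde z)]}
{\bigl\langle\sum_{i+j=\ell}e_i(z)e_j(\tilde z)-\tilde g_\ell
\bigr\rangle_{1\le\ell\le n}}. \]
Under both isomorphisms $e_i(z)$ corresponds to
$\sum_{p=0}^i(-1)^p\binom{k-p}{i-p}\wedge^p\cS$.
\end{thm}

As in \cite{GMSZ}, the geometric input is the `quantum=classical' theorem of
Buch and Mihalcea \cite{BM}, together with Bott vanishing. The proof in
\cite{GMSZ} pushes forward $\lambda_y(\cQ)$. This produces truncated
$\lambda_y$ classes, which must then be compared in consecutive degrees. We
push forward $\lambda_u(\cQ^*)$ instead. No truncation occurs, and for all
$c\in\K_T(X)$ and $d\ge1$ we find
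\begin{equation}\label{E:key}
\langle\lambda_y(\cS),\lambda_u(\cQ^*),c\rangle_d=\chi(X,c).
\end{equation}
A few lines of algebra then give a two variable form of
Theorem~\ref{thm:whitney}.

\begin{thm}\label{thm:two}
In $\QK_T(X)[y,w]$ one has
\[ \lambda_y(\cS)\star\lambda_w(\cQ)=\lambda_y(\cS)\cdot\lambda_w(\cQ)
-\frac{q}{1-q}\,w^{m}\,(\lambda_y(\cS)-1)\star\det\cQ . \]
\end{thm}

Setting $w=y$ gives Theorem~\ref{thm:whitney}. The coefficient of $y^iw^m$,
for $i>0$, gives $\wedge^i\cS\star\det\cQ=(1-q)\,\wedge^i\cS\cdot\det\cQ$,
which is \cite[Thm.~1.3]{GMSZ}.

On the algebraic side, the two rings of Theorem~\ref{thm:main} are compared in
\cite[\S11]{GMSZ} by means of transition matrices for Grothendieck
polynomials, a spanning result of Gorbounov and Korff \cite{GK}, and a second
Nakayama argument. We replace all of this by a closed formula for the
generating polynomial of the $\hat g_\ell$ (Lemma~\ref{lemma:f}), after which
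the isomorphism is a substitution.

Other proofs of the Whitney relations are known. Sinha and Zhang \cite{SZ}
derive the non-equivariant case from wall-crossing, degeneration and vanishing
theorems for Quot schemes. For partial flag varieties there are arguments
through the abelian/non-abelian correspondence \cite{HK}, the quantum K divisor
formula \cite{GMSXZZ}, and Kato's push-forward from complete flags
\cite{AHMOX}. These reach further than ours, but they depend on much more
theory.

The work closest to ours, after \cite{GMSZ}, is that of Gorbounov, Korff and
Mihalcea \cite{GKM}. They use `quantum=classical' to identify multiplication
by $\lambda_y(\cQ^*)$ with a transfer matrix. They also show in
\cite[Prop.~11.2]{GKM} that the functional relation of the integrable system
in \cite{GK} is equivalent to the Whitney relations, which they quote from
\cite{GMSZ}. That functional relation is the case $w=y$ of \eqref{E:master}
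below, and here it is read off directly from the invariants. The use of
Nakayama's lemma to show that deformed relations are complete goes back to
Siebert and Tian \cite{ST}, and in quantum K theory to \cite{GMSZ,Nak}.
No result of the papers just discussed is assumed below, apart from the theorem
of \cite{BM}.

\section{Preliminaries on equivariant K theory}
We need two standard facts. General background may be found in
\cite[Ch.~5]{CG}.

\begin{lemma}\label{lemma:bott}
Let $\pi\colon\mathbb G\to Y$ be a $T$-equivariant Grassmann bundle over a
smooth projective variety, with tautological subbundle $\cU$ and quotient
bundle $\cW$. If $\cW\ne0$, then $\pi_*\lambda_y(\cU)=1$. If $\cU\ne0$, then
$\pi_*\lambda_y(\cW^*)=1$.
\end{lemma}
\begin{proof}
On a Grassmannian $\Gr(r;N)$ with $r<N$, the structure sheaf has cohomology
$\C$, in degree $0$, and $\wedge^i\cU$ has no cohomology at all for $i>0$.
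This is a case of Bott's theorem; see \cite[Prop.~2.2]{Kap}. Applied to the
fibres of $\pi$, it gives the first claim. The second claim is the first for
the dual Grassmann bundle, whose tautological subbundle is $\cW^*$.
\end{proof}

\begin{lemma}\label{lemma:gen}
The $\K_T(pt)$-algebra $\K_T(X)$ is generated by the exterior powers of $\cS$
and $\cQ$. As a module it is free of rank $\binom nk$.
\end{lemma}
\begin{proof}
The Schubert classes form a basis. Write $X=H^\circ/\GL_k$, where $H^\circ$ is
the open set of injective maps in the vector space
$H=\mathrm{Hom}(\C^k,\C^n)$. The restriction
$\K_{T\times\GL_k}(H)\to\K_{T\times\GL_k}(H^\circ)=\K_T(X)$ is surjective, and
its source is the representation ring of $T\times\GL_k$. Hence $\K_T(X)$ is
generated by the $\wedge^i\cS$ and by $(\det\cS)^{-1}=\det\cQ/\det\C^n$.
\end{proof}

\section{Quantum K invariants and `quantum=classical'}
Write $\chi$ for the equivariant Euler characteristic. For $a,b,c\in\K_T(X)$,
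the invariant $\langle a,b,c\rangle_d\in\K_T(pt)$ is the Euler characteristic
of $\mathrm{ev}_1^*a\cdot\mathrm{ev}_2^*b\cdot\mathrm{ev}_3^*c$ on
$\overline{\mathcal M}_{0,3}(X,d)$. In particular
$\langle a,b,c\rangle_0=\chi(X,a\cdot b\cdot c)$.

The module $\QK_T(X)=\K_T(X)\otimes_{\K_T(pt)}R$ carries the nondegenerate
$R$-bilinear form $(a,c)=\sum_{d\ge0}q^d\langle a,1,c\rangle_d$, and the
product $\star$ is defined by
\begin{equation}\label{E:def}
(a\star b,c)=\sum_{d\ge0}q^d\langle a,b,c\rangle_d .
\end{equation}
By \cite{Giv,Lee} this product is commutative and associative with identity
$1$. Modulo $q$ it is the ordinary product.

For $d\ge1$, let $Z_d$ be the variety of flags $A\subset S\subset B\subset\C^n$
of dimensions $\max(k-d,0)$, $k$ and $\min(k+d,n)$. Let $Y_d$ be the variety of
the flags $A\subset B$, and let $p_1\colon Z_d\to X$ and $p_2\colon Z_d\to Y_d$
be the projections. For $c\in\K_T(X)$ put $\bar c=(p_2)_*p_1^*c$.

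\begin{thm}[Buch--Mihalcea {\cite[Thm.~4.2]{BM}}]\label{thm:qcl}
For $a,b,c\in\K_T(X)$ and $d\ge1$,
\[ \langle a,b,c\rangle_d=\chi(Y_d,\ \bar a\cdot\bar b\cdot\bar c). \]
\end{thm}

\section{The quantum K Whitney relations}
This section proves Theorem~\ref{thm:two}, and with it
Theorem~\ref{thm:whitney}. All of the geometry is in the next statement. Its
part (b) is a form of the known divisor formula; cf.~\cite{BM,GMSXZZ}.

\begin{prop}\label{prop:inv}
For all $d\ge1$ and $b,c\in\K_T(X)$,
\[ \textup{(a)}\ \ \langle\lambda_y(\cS),\lambda_u(\cQ^*),c\rangle_d=\chi(X,c),
\qquad\textup{(b)}\ \ \langle\det\cQ^*,b,c\rangle_d=0 . \]
\end{prop}
\begin{proof}
Let $\cA\subset\cS\subset\cB$ be the tautological bundles on $Z_d$, and put
$\cC=\C^n/\cB$. The bundles $\cA$ and $\cC$ come from $Y_d$. Since $d\ge1$ and
$0<k<n$, both $\cS/\cA$ and $\cB/\cS$ are nonzero, so Lemma~\ref{lemma:bott}
applies each time it is used below.

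The map $p_2$ is a Grassmann bundle with subbundle $\cS/\cA$ and quotient
$\cB/\cS$. On $Z_d$ we have
$\lambda_y(\cS)=\lambda_y(\cA)\cdot\lambda_y(\cS/\cA)$ and
$\lambda_u(\cQ^*)=\lambda_u(\cC^*)\cdot\lambda_u((\cB/\cS)^*)$. The lemma and
the projection formula give
\[ \overline{\lambda_y(\cS)}=\lambda_y(\cA),\qquad
\overline{\lambda_u(\cQ^*)}=\lambda_u(\cC^*). \]
As $\cC$ has rank less than $m$, the coefficient of $u^m$ shows that
$\overline{\det\cQ^*}=0$. Now (b) follows from Theorem~\ref{thm:qcl}.

The map $p_1$ is a composite of two Grassmann bundles: one chooses
$\cA\subset\cS$, and the other chooses $\cB/\cS\subset\cQ$, with quotient
$\cC$. So the lemma gives $(p_1)_*(\lambda_y(\cA)\cdot\lambda_u(\cC^*))=1$.
By Theorem~\ref{thm:qcl} and the projection formula for $p_2$ and for $p_1$,
\[ \langle\lambda_y(\cS),\lambda_u(\cQ^*),c\rangle_d
=\chi\bigl(Z_d,\ \lambda_y(\cA)\cdot\lambda_u(\cC^*)\cdot p_1^*c\bigr)
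=\chi(X,c). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $\delta=\det\cQ^*$. Part (a) of the proposition with $y=u=0$ gives
$(1,c)=\chi(X,c)/(1-q)$. Hence, by \eqref{E:def}, the two parts say that
\[ \bigl(\lambda_y(\cS)\star\lambda_u(\cQ^*)-q,\ c\bigr)
=\chi\bigl(X,\lambda_y(\cS)\cdot\lambda_u(\cQ^*)\cdot c\bigr),\qquad
(\delta\star b,\ c)=\chi(X,\delta\cdot b\cdot c). \]
Take $u=1/w$ and $b=\lambda_y(\cS)\cdot\lambda_w(\cQ)$, and recall the
classical identity $w^m\lambda_{1/w}(\cQ^*)=\delta\cdot\lambda_w(\cQ)$. The
second right hand side is then $w^m$ times the first. Since the form is
nondegenerate,
\begin{equation}\label{E:master}
\lambda_y(\cS)\star w^m\lambda_{1/w}(\cQ^*)
=\delta\star\bigl(\lambda_y(\cS)\cdot\lambda_w(\cQ)\bigr)+qw^m .
\end{equation}
At $y=0$ this reads
\begin{equation}\label{E:dual}
w^m\lambda_{1/w}(\cQ^*)=\delta\star\lambda_w(\cQ)+qw^m,
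\end{equation}
and the coefficient of $w^m$ here gives $\delta\star\det\cQ=1-q$. Substituting
\eqref{E:dual} into \eqref{E:master}, we obtain
\[ \delta\star\bigl(\lambda_y(\cS)\star\lambda_w(\cQ)
-\lambda_y(\cS)\cdot\lambda_w(\cQ)\bigr)=-qw^m(\lambda_y(\cS)-1). \]
It remains to multiply by $\det\cQ/(1-q)$, the quantum inverse of $\delta$.
\end{proof}

\section{The Whitney presentation}
Next we prove Theorem~\ref{thm:main}(b). Let $\xi$ be an indeterminate, put
$t=\xi-1$, and collect the generators and the equivariant parameters in the
monic polynomials
\[ P=\prod_i(\xi-z_i),\quad \tilde P=\prod_j(\xi-\tilde z_j),\quad
\hat P=\prod_j(\xi-\hat z_j),\quad
D=\prod_i(\xi-\zeta_i)=t^n\lambda_{1/t}(\C^n). \]
Note that $D(1)=c^\zeta=T_1\cdots T_n$ is a unit of $R$. By \eqref{E:gtilde},
the $\ell$-th relation of $\widetilde{\QK}$ equates the coefficients of
$(-1)^\ell\xi^{n-\ell}$ in
\begin{equation}\label{E:W}
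P\tilde P=D-\frac{q}{1-q}\,\tilde P(1)\,(P-t^k).
\end{equation}
Under the assignment $P\mapsto t^k\lambda_{1/t}(\cS)$,
$\tilde P\mapsto t^m\lambda_{1/t}(\cQ)$, equation \eqref{E:W} becomes
Theorem~\ref{thm:whitney} for $y=1/t$, multiplied by $t^n$. So this assignment
defines a homomorphism of $R$-algebras
\[ \Psi\colon\widetilde{\QK}\to\QK_T(X). \]
Expanding $\sum_p(\xi-1)^{k-p}\wedge^p\cS$ in powers of $\xi$ shows that
$\Psi(e_i(z))$ is the class named in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:psi}
The map $\Psi$ is an isomorphism.
\end{thm}

Equivalently, expanding in $t$ instead of $\xi$, the relations of
Theorem~\ref{thm:whitney} generate all relations among the $\wedge^i\cS$ and
$\wedge^j\cQ$. We first bound the size of $\widetilde{\QK}$.

\begin{lemma}\label{lemma:span}
The $R$-module $\widetilde{\QK}$ is generated by $\binom nk$ elements.
\end{lemma}
\begin{proof}
Give $e_i(z)$ and $e_i(\tilde z)$ degree $i$, give $R$ degree $0$, and put
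$r_\ell=\sum_{i+j=\ell}e_i(z)e_j(\tilde z)$. The graded ring
$\Z[e_i(z),e_j(\tilde z)]/\langle r_1,\dots,r_n\rangle$ is the usual
presentation of $H^*(X;\Z)$ \cite[Ex.~14.6.6]{Ful}. It therefore has a
$\Z$-basis represented by $\binom nk$ homogeneous polynomials $b_\nu$. Let
$L\subset\widetilde{\QK}$ be their $R$-span, and let
$F_p\subset\widetilde{\QK}$ be the $R$-span of the monomials of degree at most
$p$. We show that $F_p\subset L$ by induction on $p$, starting from $F_{-1}=0$.

A monomial of degree $p$ is an integer combination of the $b_\nu$ plus a sum
$\sum_\ell h_\ell r_\ell$, with $h_\ell$ homogeneous of degree $p-\ell$. In
$\widetilde{\QK}$ we have $r_\ell=\tilde g_\ell\in R+qF_\ell$, by
\eqref{E:gtilde}. Thus
\[ F_p\subset L+F_{p-1}+qF_p=L+qF_p . \]
So the finitely generated $R$-module $(F_p+L)/L$ equals $q$ times itself. As
$q$ lies in the Jacobson radical of $R$, this module is zero by Nakayama's
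lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
By Lemma~\ref{lemma:gen}, $\QK_T(X)$ is free of rank $\binom nk$ over $R$ and
$\Psi$ is surjective modulo $q$. So $\Psi$ is surjective, by Nakayama's lemma.
With Lemma~\ref{lemma:span} we get surjections
\[ R^{\binom nk}\longrightarrow\widetilde{\QK}\longrightarrow
\QK_T(X)\simeq R^{\binom nk}. \]
A surjective endomorphism of a finitely generated module is bijective, so both
maps are bijective.
\end{proof}

\begin{remark}
The rings in Theorem~\ref{thm:main} are quotients of polynomial rings over
$R$. Such a polynomial ring is not $q$-adically complete, and its Jacobson
radical does not contain $q$. For this reason we proved finiteness directly,
rather than by the criteria used in \cite[App.~A]{GMSZ} and \cite{Nak}.
\end{remark}

\section{The Coulomb branch presentation}
Theorem~\ref{thm:main}(a) follows from Theorem~\ref{thm:psi} and the next
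result.

\begin{thm}\label{thm:iso}
There is an isomorphism of $R$-algebras $\widehat{\QK}\simeq\widetilde{\QK}$
which fixes each $e_i(z)$.
\end{thm}

The relations of $\widehat{\QK}$ say that $P\hat P=f$, where
$f=\xi^n+\sum_{\ell=1}^n(-1)^\ell\hat g_\ell\,\xi^{n-\ell}$ is the
characteristic polynomial of \cite{GMSZ}. To put $f$ in closed form, define
\[ M=\sum_{j=0}^m(-1)^je_j(\zeta)\,\xi^{m+1-j}+(-1)^{m+1}c^\zeta_{\ge m+1}
\ \in R[\xi]. \]
This is a monic polynomial of degree $m+1$ with $M(1)=D(1)$.

\begin{lemma}\label{lemma:f}
We have $tf=PM-P(1)D-qD(1)\,t^k$.
\end{lemma}
\begin{proof}
Consider the Laurent polynomials
\[ \alpha=1+\sum_{s=1}^{k-1}(-1)^sc^z_{\ge s+1}\,\xi^{-s},\qquad
\beta=\sum_{s=1}^{k-1}(-1)^{m+s+1}c^\zeta_{\ge m+s+1}\,\xi^{-s}. \]
Because $c^x_{\ge j}+c^x_{\ge j+1}=e_j(x)$, multiplying by $t=\xi-1$ gives
$t\alpha=\xi^{1-k}P-P(1)$ and $t\beta=M-\xi^{1-k}D$. Therefore
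\[ t\,(D\alpha+P\beta)=PM-P(1)D . \]
The right hand side has no negative powers of $\xi$, so neither has
$D\alpha+P\beta$, as one sees from its lowest term. Hence
$D\alpha+P\beta-qD(1)t^{k-1}$ is a monic polynomial of degree $n$. Its
coefficient of $(-1)^\ell\xi^{n-\ell}$ is, term by term, the expression
\eqref{E:ghat}. So this polynomial is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\Lambda$ be a commutative $R$-algebra. A homomorphism
$\widehat{\QK}\to\Lambda$ is a pair of monic polynomials
$P,\hat P\in\Lambda[\xi]$, of degrees $k$ and $m$, with $P\hat P=f$. A
homomorphism $\widetilde{\QK}\to\Lambda$ is a pair $P,\tilde P$ of the same
kind satisfying \eqref{E:W}. By Yoneda's lemma it suffices to give, for each
$P$, a bijection between the solutions $\hat P$ and the solutions $\tilde P$,
natural in $\Lambda$.

Put $U=M-t\hat P$. As $\hat P$ runs over the monic polynomials of degree $m$,
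$U$ runs once over the polynomials of degree at most $m$ with $U(1)=D(1)$.
Since $t$ is not a zero divisor, Lemma~\ref{lemma:f} shows that the solutions
$\hat P$ correspond to the solutions $U\in\Lambda[\xi]$ of
\begin{equation}\label{E:U}
PU=P(1)D+qD(1)\,t^k,\qquad U(1)=D(1).
\end{equation}
(The first equation forces $\deg U\le m$.)

Put $V=\tilde P+\frac{q}{1-q}\tilde P(1)$, so that $\tilde P=V-qV(1)$. Then
the solutions $\tilde P$ of \eqref{E:W} correspond to the solutions
$V\in\Lambda[\xi]$ of
\begin{equation}\label{E:V}
PV=D+qV(1)\,t^k .
\end{equation}
(This equation forces $V$ to be monic of degree $m$.)

If either \eqref{E:U} or \eqref{E:V} has a solution, then $P(1)$ is a unit.
Indeed, \eqref{E:V} at $\xi=1$ gives $P(1)V(1)=D(1)$. For \eqref{E:U}, reduce
modulo $P(1)$ to get $PU\equiv qD(1)t^k$. Since $P$ is monic of degree $k$,
the polynomial $U$ reduces to the constant $qD(1)$. But $U(1)=D(1)$, so $P(1)$
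divides the unit $(1-q)D(1)$.

The required bijection is now $U=P(1)V$. If $V$ satisfies \eqref{E:V}, then
$P(1)V(1)=D(1)$, and multiplying by $P(1)$ gives \eqref{E:U}. If $U$ satisfies
\eqref{E:U}, then dividing by $P(1)$ gives \eqref{E:V}.
\end{proof}

The rescaling by $1-q$ in the passage from $\tilde P$ to $V$ also appears in
the comparisons of Coulomb branch and Whitney relations in \cite{GMSXZZ,HK}.

\begin{remark}\label{rmk:bethe}
Setting $\xi=z_a$ in Lemma~\ref{lemma:f} and cancelling $z_a-1$ gives
\[ f(z_a)=\prod_{i=1}^n(z_a-\zeta_i)\prod_{b\ne a}(1-z_b)
+(-1)^kq\,(1-z_a)^{k-1}\prod_{i=1}^n(1-\zeta_i). \]
Thus the equations $f(z_a)=0$ are the Coulomb branch, or Bethe Ansatz,
equations of \cite{GMSZ,GK}.
\end{remark}

\begin{remark}\label{rmk:hat}
The proof also identifies the generators $e_j(\hat z)$. In $\QK_T(X)$ we have
$P(1)=\det\cS=D(1)\,\delta$, and \eqref{E:dual} gives
$\delta\star V=\lambda_t(\cQ^*)$. Hence
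\[ \hat P=\frac{M-\det\C^n\cdot\lambda_{\xi-1}(\cQ^*)}{\xi-1}. \]
\end{remark}

\begin{example}
For $\Gr(2;5)$, specialize all $T_i$ to $1$. Then $D=\xi^5$ and $M=\xi^4$, and
Lemma~\ref{lemma:f} gives $f=\xi^5-e_2(z)\xi^4-q(\xi-1)$. The first relation
is $e_1(\hat z)=e_2(z)-e_1(z)=P(1)-1$. Remark~\ref{rmk:hat} gives
$e_1(\hat z)=\det\cQ^*-1$, which is the same class.
\end{example}

\end{document}
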